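\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{gpoints}}
\newtheorem*{introB}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Sym}{Sym}

\title{Reconstruction theorems for Gromov-Witten invariants\\ of every genus}
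\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We deduce from the double ramification relations a reconstruction theorem for the descendant Gromov-Witten invariants of any smooth projective variety in any genus $g\geq1$. If there is no primitive cohomology above degree~$2$, it reduces the genus~$g$ invariants to those with at most $g$ points and to lower genus. This answers a question of Wennink. We also show that the number of points is optimal for such recursions.
\end{abstract}

\section{Introduction}
A reconstruction theorem reduces the Gromov-Witten invariants of a variety $X$ to a smaller collection of initial values. The first one is due to Kontsevich and Manin \cite{KM}. They showed that if divisors generate $H^*(X)$, then the WDVV relation determines the genus~$0$ theory from the invariants with three points.

In positive genus a stronger hypothesis has been used. Fix an ample class $\omega$ and put $P^i(X)=H^i(X)/\omega H^{i-2}(X)$. Assuming that $P^i(X)=0$ for $i>2$, Getzler \cite{Ge} reduced the genus~$1$ invariants to those with one point. In genus~$2$, Belorousski and Pandharipande \cite{BP} treated $\PP^2$, and Liu \cite{Liu} treated targets with semisimple quantum cohomology.

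Wennink \cite[Theorem 7.1]{We} then proved that two points suffice in genus~$2$ under Getzler's hypothesis. His proof uses three tautological relations found by computer. He raised the question whether Pixton's relations reduce the genus~$g$ invariants to those with $g$ points. We show that they do.

\begin{introA}
Let $g\geq1$ and suppose that $P^i(X)=0$ for $i>2$. Then the genus~$g$ invariants of $X$, with arbitrary descendants, can be reconstructed recursively from those with at most $g$ points and from invariants of lower genus.
\end{introA}

This is a special case of our main result, which has no hypothesis on $X$.

\begin{introB}
Let $g,b\geq1$, let $\omega_1,\ldots,\omega_b\in H^2(X)$, and let $P\subset H^*(X)$ be a graded complement of the ideal $(\omega_1,\ldots,\omega_b)$. Then the genus~$g$ invariants of $X$ can be reconstructed recursively from invariants of lower genus and the invariants
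\[
\langle\tau_{k_1}(\gamma_1)\cdots\tau_{k_m}(\gamma_m)\,\tau_0(a_1)\cdots\tau_0(a_r)\rangle_{g,\beta}
\]
with $m\leq bg$, $r\geq0$, $a_i\in P$ and $|a_i|>2$.
\end{introB}

In particular $bg$ points suffice when $H^*(X)/(\omega_1,\ldots,\omega_b)$ vanishes above degree~$2$. For a suitable $b$ this covers every variety that satisfies the hypothesis of Kontsevich and Manin, so it goes beyond \cite{Ge,We} already in genus~$1$ and~$2$.

In Theorem~\ref{sharp} we show that $bg$ points are needed for $\PP^1\times(\PP^3)^b$, for all $b$ and $g$. Thus the bound in Theorem~\ref{gpoints} is optimal, and its hypothesis cannot be weakened to generation by divisors. Optimality refers to recursions that increase in the genus and the curve class, as those of \cite{Ge} and \cite[Theorem 7.1]{We} do (see Definition~\ref{recdef}). For a particular target, equations in larger curve classes can contain more information.

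Like Getzler and Wennink, we work with the leading terms, or \emph{symbols}, of tautological relations. Apart from genus~$0$ relations and the standard rules for intersecting strata, our only input is the double ramification relation of degree $g+1$. It was conjectured by Pixton and proved by Clader and Janda \cite{CJ}, who also derived it from Pixton's $3$-spin relations. Its coefficients were used in \cite{CGJZ,CJWZ,JW} to express monomials of degree at least $g$ in the $\psi$-classes by boundary classes. Those results bound the descendant exponents rather than the number of points.

We arrange the symbols into a ring of generalized $\kappa$-classes. There the double ramification relation becomes a nilpotence relation that goes back to Morita \cite{Mo} and was developed by Randal-Williams \cite{RW} and Grigoriev \cite{Gr}. We handle descendants with second order differential operators of the kind introduced by Polishchuk \cite{Po}. This gives a bound that is one point too large. The last point is removed by identity~\eqref{key} and a positivity argument in Section~\ref{sec:high}. No computer calculation is involved.

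\section{Conventions}
The target $X$ is a connected smooth complex projective variety of positive dimension, $g\geq1$, and $\beta$ is effective or zero. Cohomology has rational coefficients, and $|\gamma|$ is the degree of a homogeneous class. We do not display the Koszul signs that come from reordering odd classes. An \emph{invariant} is a descendant Gromov-Witten invariant $\langle\tau_{k_1}(\gamma_1)\cdots\tau_{k_n}(\gamma_n)\rangle_{g,\beta}$, and an insertion is \emph{primary} if $k_i=0$. In formulas depending on $g$, a term whose numerical coefficient is zero is omitted, even if it contains a negative exponent.

\section{Gromov-Witten theory}
We collect the facts that we need and refer to \cite{GP,Ma} and \cite[Section 3]{We} for the background.

\subsection{The tautological ring}
The ring $R^*(\Mb_{g,n})$ is spanned by boundary strata decorated with $\psi$- and $\kappa$-classes. A stratum has \emph{rational tails} if its graph has a vertex of genus $g$. The other decorated strata span an ideal $I_{g,n}$.

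For $S\subset\{1,\ldots,n\}$ with $|S|\geq2$, let $D_S$ be the class of the image of
\[
q_S:\Mb_{g,S^c\sqcup\bullet}\times\Mb_{0,S\sqcup\bullet}\to\Mb_{g,n}.
\]
We put
\[
K_i=\psi_i-\sum_{S\ni i}D_S,\qquad
\Delta_{ij}=\sum_{S\ni i,j}D_S\quad(i\neq j),\qquad
\Delta_{ii}=-K_i.
\]
The class $K_i$ is the pullback of $\psi_1$ from $\Mb_{g,1}$. For $i\ne j$ the class $\Delta_{ij}$ is the pullback of the divisor $D_{\{1,2\}}\cong\Mb_{g,1}$ of $\Mb_{g,2}$, whose normal bundle has class $-\psi_1$. So if $c$ is the map that collapses $S$ to $\bullet$, then for all $i,j$
\begin{equation}\label{restrict}
q_S^*\Delta_{ij}=\Delta_{c(i)c(j)}\otimes1.
\end{equation}

\subsection{Tautological relations}
Let $t_1,\ldots,t_n$ be integers with sum zero. Pixton's double ramification class is an explicit sum of decorated strata, and it vanishes in codimension greater than $g$ by \cite[Theorem 1.2]{CJ}. Its terms indexed by trees form the expansion of $\exp(\Theta)$ for a divisor $\Theta$ given in \cite[Section 2]{CJ}. Modulo $I_{g,n}$ we have
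\[
2\Theta\equiv\sum_it_i^2\psi_i-\sum_S\Big(\sum_{i\in S}t_i\Big)^2D_S=-\sum_{i,j}t_it_j\Delta_{ij}.
\]
We will therefore use the relation in the following form.

\begin{theorem}[Clader--Janda]\label{DR}
If $\sum_it_i=0$, then $\big(\sum_{i,j}t_it_j\Delta_{ij}\big)^{g+1}\in I_{g,n}$.
\end{theorem}

\subsection{The Splitting Lemma}
We regard invariants as formal variables, multilinear and supersymmetric in their insertions. The \emph{equations of type $(g,\beta)$} are the following equations in genus $g$ and class $\beta$, as in \cite[Section 4]{We}.
\begin{itemize}
\item Tautological relations, pulled back to $\Mb_{g,n}(X,\beta)$, integrated against classes from $X$, and expanded by the Splitting Lemma. Here $\kappa$-classes are traded for extra points with insertion $1$, and pulled back $\psi$-classes are rewritten in terms of descendants.
\item The string and divisor equations, which remove a primary insertion of degree at most $2$, and the dilaton equation.
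\end{itemize}
An invariant of type $(g',\beta')\neq(g,\beta)$ is \emph{lower} if $g'\leq g$ and $\beta-\beta'$ is effective or zero. We replace the invariants of type $(0,0)$ by their classical values. Every equation of type $(g,\beta)$ is then the sum of a polynomial in lower invariants and a linear combination of invariants of type $(g,\beta)$. We call the latter its \emph{symbol}. Unlike \cite{Ge,We}, we keep the terms with fewer points.

\begin{definition}\label{recdef}
Let $\Sigma$ be a set of genus~$g$ invariants. We say that the genus~$g$ invariants can be \emph{reconstructed recursively} from $\Sigma$ and invariants of lower genus if, for every $\beta$, every invariant of type $(g,\beta)$ is a linear combination of elements of $\Sigma$ and symbols of type $(g,\beta)$.
\end{definition}

The equations then express each invariant by elements of $\Sigma$ and lower invariants. This recursion terminates, by induction on the degree of $\beta$ with respect to an ample class.

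A \emph{variation} of type $(g,\beta)$ is a linear functional $\epsilon$ on the span of the formal invariants of that type which kills all symbols. By linear algebra, Definition~\ref{recdef} says that every variation vanishing on $\Sigma$ is zero.

Evaluating $\epsilon$ on the linear part of the expansion of a decorated stratum defines numbers $\epsilon(\alpha;\gamma)$ for $\alpha\in R^*(\Mb_{g,n})$ and $\gamma=(\gamma_1,\ldots,\gamma_n)$. Pulled back $\psi$-classes and descendants differ by lower terms, so $\epsilon(\prod\psi_i^{k_i};\gamma)$ is the value of $\epsilon$ on $\langle\prod\tau_{k_i}(\gamma_i)\rangle_{g,\beta}$. In the linear part a single vertex carries both $g$ and $\beta$. Hence
\begin{align}
\epsilon(\alpha;\gamma)&=0\qquad\text{for }\alpha\in I_{g,n},\label{V1}\\
\epsilon\big(q_{S*}(\alpha\otimes\alpha');\gamma\big)&=\epsilon\Big(\alpha;(\gamma_i)_{i\notin S},\prod_{i\in S}\gamma_i\Big)\int_{\Mb_{0,S\sqcup\bullet}}\alpha'.\label{V2}
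\end{align}
Let $\pi$ forget the point $n+1$, let $|a|\leq2$, and let $\alpha$ be a polynomial in the $\psi_i$ and $D_S$. Then
\begin{equation}\label{V3}
\begin{split}
\epsilon(\pi^*\alpha;\gamma,a)&=\Big(\int_\beta a\Big)\,\epsilon(\alpha;\gamma),\\
\epsilon(\psi_{n+1}\pi^*\alpha;\gamma,1)&=(2g-2+n)\,\epsilon(\alpha;\gamma).
\end{split}
\end{equation}
For a monomial in the $\psi_i$ these are the string, divisor and dilaton equations, by \eqref{V2} and $\pi^*\psi_i^k=\psi_i^k-D_{\{i,n+1\}}\pi^*\psi_i^{k-1}$. For a stratum decorated with $\psi$-classes one applies them at each vertex that can receive the new leg. For $n=0$ we take $\alpha=1$, and $\epsilon(1;\emptyset)$ is the value on the invariant without points. It is taken to be $0$ if $(g,\beta)=(1,0)$.

\section{Reconstruction using symbols}
In this section we state our results and reduce them to a statement in commutative algebra.

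\begin{theorem}\label{main}
Let $g,b\geq1$, let $\omega_1,\ldots,\omega_b\in H^2(X)$, and let $P\subset H^*(X)$ be a graded complement of the ideal $(\omega_1,\ldots,\omega_b)$. Then the genus~$g$ invariants of $X$ can be reconstructed recursively from invariants of lower genus and the invariants
\begin{equation}\label{initial}
\langle\tau_{k_1}(\gamma_1)\cdots\tau_{k_m}(\gamma_m)\,\tau_0(a_1)\cdots\tau_0(a_r)\rangle_{g,\beta}
\end{equation}
with $m\leq bg$, $r\geq0$, $a_i\in P$ and $|a_i|>2$.
\end{theorem}

Taking $b=1$ and $\omega_1=\omega$ gives the following.

\begin{theorem}\label{gpoints}
Let $g\geq1$ and suppose that $P^i(X)=0$ for $i>2$. Then the genus~$g$ invariants of $X$, with arbitrary descendants, can be reconstructed recursively from those with at most $g$ points and from invariants of lower genus.
\end{theorem}

\begin{corollary}
If $H^{\leq2}(X)$ generates the ring $H^*(X)$, then $g\dim H^2(X)$ points suffice in genus $g$. If $X$ is any threefold, then $g+\dim P^3(X)$ points suffice.
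\end{corollary}
\begin{proof}
In the first case let the $\omega_l$ be a basis of $H^2(X)$, so that $P=H^{\leq1}(X)$. In the second case take $b=1$ and $\omega_1=\omega$. By hard Lefschetz all $a_i$ in \eqref{initial} have degree $3$, so \eqref{initial} is alternating in them.
\end{proof}

\subsection{The ring of symbols}
Let $A$ be a supercommutative $\QQ$-algebra and let $B=A[\psi]$. Let $\cS$ be the free supercommutative algebra on symbols $\kappa(u)$, linear in $u\in B$, modulo
\[
\kappa(1)=0,\qquad\kappa(\psi)=2g-2.
\]
For a finite set $T$, let $\cS_T$ be generated over $\cS\otimes B^{\otimes T}$ by even elements $\Delta_{ij}=\Delta_{ji}$, subject to
\[
\Delta_{ii}=-\psi(i),\qquad\Delta_{ij}u(i)=\Delta_{ij}u(j),\qquad\Delta_{ij}\Delta_{ik}=\Delta_{ij}\Delta_{jk}
\]
for all $i,j,k\in T$. Here $u(i)$ is the element $u\in B$ in the $i$-th factor. These are the usual relations on a power of the universal curve, as in \cite{Lo}.

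A product of $\Delta$'s and $u(i)$'s defines a graph on $T$. The relations say that it depends only on the partition of $T$ into connected components and on a label for each component. This label is $(-\psi)^{h^1}$ times the product of the $u$'s in the component, where $h^1$ is its first Betti number. So $\cS_T$ is the direct sum, over the partitions of $T$, of $\cS\otimes B^{\otimes\{\text{blocks}\}}$. For $j\notin T$ we define
\[
\int_j:\cS_{T\sqcup j}\to\cS_T
\]
as follows. If $\{j\}$ is a block with label $u$, we replace it by the factor $\kappa(u)$. Otherwise we delete $j$ from its block. This map is $\cS_T$-linear. Integrations commute with each other and with enlarging $T$.

\begin{definition}
Let $\cJ_T\subset\cS_T$ be spanned by the elements
\[
\int_{T'\setminus T}F\cdot\Big(\sum_{i,j\in T'}t_it_j\Delta_{ij}\Big)^{g+1},
\]
where $T'\supset T$, $F\in\cS_{T'}$, and the $t_i$ are integers with sum zero. We put $\cR_T(A)=\cS_T/\cJ_T$ and $\cR(A)=\cR_\emptyset(A)$.
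\end{definition}

The $\cJ_T$ are ideals, and they are preserved by integration and by enlarging $T$. The construction is functorial in $A$.

\begin{lemma}\label{functional}
A variation $\epsilon$ defines a linear functional $\phi$ on $\cR(H^*(X))$ by
\[
\phi\big(\kappa(\psi^{k_1}\gamma_1)\cdots\kappa(\psi^{k_n}\gamma_n)\big)=\epsilon(K_1^{k_1}\cdots K_n^{k_n};\gamma).
\]
It has the following properties.
\begin{enumerate}[label=\roman*)]
\item If $|a|\leq2$, then $\phi(\kappa(a)F)=(\int_\beta a)\phi(F)$.
\item If $\phi=0$, then $\epsilon=0$.
\item If $\epsilon$ kills the invariants \eqref{initial}, then $\phi$ kills $\kappa(u_1)\cdots\kappa(u_m)\kappa(a_1)\cdots\kappa(a_r)$ whenever $m\leq bg$, $a_i\in P$ and $|a_i|>2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be a polynomial in the $\Delta_{ij}$, with $i=j$ allowed. By \eqref{restrict} and \eqref{V2}, $\epsilon(D_SF;\gamma)$ vanishes if $|S|>2$. If $|S|=2$, it is obtained from $\epsilon(F;\gamma)$ by identifying the two points of $S$ and multiplying their insertions.

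The $K_i$ are compatible with pullback, so \eqref{V3} gives i) and the relation $\kappa(1)=0$. In $K_{n+1}=\psi_{n+1}-\sum_{S\ni n+1}D_S$ exactly $n$ of the sets $S$ have two elements, so \eqref{V3} also gives $\kappa(\psi)=2g-2$. Thus $\phi$ is defined on $\cS$. Removing one diagonal at a time, we obtain
\[
\phi\Big(\int_{\{1,\ldots,n\}}F\prod_i\gamma_i(i)\Big)=\epsilon(F;\gamma).
\]
In an element of $\cJ_\emptyset$, each factor $\kappa(u)$ of the integrand can be written as an integral over a further point with $t_i=0$. So $\phi(\cJ_\emptyset)=0$ by Theorem~\ref{DR} and \eqref{V1}.

The class $\prod_{i\leq m}K_i^{k_i}-\prod_{i\leq m}\psi_i^{k_i}$ is a combination of $\psi$-decorated strata with at least one rational tail. Every tree attached to the genus $g$ vertex contains one of the legs $1,\ldots,m$, and the other legs carry no $\psi$-class. By \eqref{V2} such a stratum contributes invariants with fewer than $n$ points. All but at most $m$ of their insertions are primary and taken from $\gamma_{m+1},\ldots,\gamma_n$. This proves iii), and ii) follows by induction on $n$.
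\end{proof}

\subsection{Reduction to a universal case}
From now on we take
\[
A=\QQ[\omega_1,\ldots,\omega_b,a_1,\ldots,a_r]/(a_1,\ldots,a_r)^2,
\]
where the $\omega_l$ and $a_i$ are commuting variables. Let $U\subset A$ be their span. We define
\[
\cQ_T=\cR_T(A)/(\kappa(u):u\in U),\qquad\cQ=\cQ_\emptyset.
\]

\begin{proposition}\label{span}
The ring $\cQ$ is spanned by products of at most $bg$ elements $\kappa(u)$.
\end{proposition}

We prove this in Sections~\ref{sec:one} and~\ref{sec:high}. First we deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V\subset\cR(H^*(X))$ be spanned by the products of at most $bg$ arbitrary factors $\kappa(u)$ and any number of factors $\kappa(\omega_l)$ and $\kappa(a)$ with $a\in P$. By Lemma~\ref{functional} it is enough to show that $V$ is the whole ring.

The space $P$ generates $H^*(X)$ as a module over $\QQ[\omega_1,\ldots,\omega_b]$. So the ring is spanned by products $\Pi$ of factors $\kappa(\psi^k\omega_1^{i_1}\cdots\omega_b^{i_b}a)$, where $a$ is $1$ or a homogeneous element of $P$ of positive degree. Let $r$ be the number of factors of the second kind. We use induction on the total degree of the classes from $X$, and then on $r$.

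Replace these $r$ classes by variables $a_1,\ldots,a_r$, and consider $\Pi$ in the ring $\cR(\QQ[\omega_1,\ldots,\omega_b,a_1,\ldots,a_r])$. This ring is graded by the degree in each variable, and $\cQ$ is its quotient by the $\kappa(u)$ with $u\in U$ and all $\kappa(a_ia_jv)$. By Proposition~\ref{span}, $\Pi$ is a combination of products of the same multidegree, each of which has
\begin{enumerate}[label=(\alph*)]
\item at most $bg$ factors, or
\item a factor $\kappa(\omega_l)$ or $\kappa(a_i)$, or
\item a factor containing at least two of the $a_i$.
\end{enumerate}
This identity is multilinear in the $a_i$, so we may substitute the original classes, with Koszul signs if some are odd. (Multiply each odd class by an auxiliary odd variable, and take the coefficient of the product of these variables.)

The terms (a) lie in $V$. The terms (b) lie in $V$ by the induction on the degree. In the terms (c) we rewrite the products of $a_i$'s in terms of $P$ and the $\omega_l$. This lowers $r$, so they also lie in $V$.
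\end{proof}

\section{Relations between symbols}
Give $\omega_l$, $a_i$, $\psi$ and $\Delta_{ij}$ degree $1$, and let $\deg\kappa(u)=\deg u-1$. Then $\cQ_T$ is graded in nonnegative degrees. We write $A_+$ and $B_+$ for the ideals of elements of positive degree. In this section every set $T$ contains a distinguished point $p$.

A \emph{class on the curve} over $T$ is an element $x\in\cQ_{T\sqcup\bullet}$. Examples are $u=u(\bullet)$ for $u\in B$, and $\Delta_i=\Delta_{i\bullet}$ for $i\in T$. We put
\[
\kappa(x)=\int_\bullet x,\qquad x(i)=\int_\bullet\Delta_ix.
\]
The map $x\mapsto x(i)$ is a ring homomorphism, and $\Delta_ix=\Delta_ix(i)$. The labels $1,2,\ldots$ denote new points, which we add to $T$ when they are needed.

\subsection{Consequences of the double ramification relation}
Put
\[
E_{ij}=\kappa\big((\Delta_i-\Delta_p)(\Delta_j-\Delta_p)\big)=\Delta_{ij}-\Delta_{ip}-\Delta_{jp}-\psi(p).
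\]
For a class $x$ on the curve over $T$ we have
\begin{equation}\label{pairing}
\int_1\int_2x(1)E_{12}\,x(2)=\kappa(x^2)-2x(p)\kappa(x)-\psi(p)\kappa(x)^2.
\end{equation}
The next lemma is the form that Morita's relation takes in our ring.

\begin{lemma}\label{morita}
If $\xi$ is a class on the curve with $\kappa(\xi)=0$, then $\kappa(\xi^2)^{g+1}=0$.
\end{lemma}
\begin{proof}
Add points $1,\ldots,2g+2$. Take $t_p=-t_1-\cdots-t_{2g+2}$, and $t_i=0$ at the other points of $T$. The defining relation becomes $(\sum_{i,j=1}^{2g+2}t_it_jE_{ij})^{g+1}=0$. Its coefficient of $t_1\cdots t_{2g+2}$ is a positive multiple of the sum of $\prod E_{ij}$ over all perfect matchings. Multiply by $\prod\xi(i)$ and integrate. By \eqref{pairing} every matching contributes $\kappa(\xi^2)^{g+1}$.
\end{proof}

\begin{lemma}\label{integrals}
We have
\begin{align*}
\int_1E_{11}^2&=\kappa(\psi^2)+4g\,\psi(p),\\
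\int_1\int_2\big(12E_{11}E_{12}E_{22}+8E_{12}^3\big)&=20\,\kappa(\psi^2)-48g(g-2)\,\psi(p).
\end{align*}
\end{lemma}
\begin{proof}
We have $E_{ii}=-v(i)$ with $v=\psi+2\Delta_p+\psi(p)$. Directly from the definitions,
\[
v(p)=0,\quad\kappa(v)=2g,\quad\kappa(v\psi)=\kappa(\psi^2)+2g\psi(p),\quad\kappa(v^2)=\kappa(\psi^2)+4g\psi(p).
\]
This gives the first formula. By \eqref{pairing}, the integral of $E_{11}E_{12}E_{22}$ is $\kappa(\psi^2)-4g(g-1)\psi(p)$. Since $E_{12}\Delta_{1p}=E_{12}\Delta_{2p}=0$, we have
\[
E_{12}^3=E_{12}\big(\Delta_{12}-\psi(p)\big)^2=\Delta_{12}\,v(1)\big(\psi(1)+2\psi(p)\big)+\psi(p)^2E_{12}.
\]
Its integral is $\kappa(\psi^2)+6g\psi(p)$, and the second formula follows.
\end{proof}

\begin{lemma}\label{identities}
Let $\xi$ be a class on the curve with $\kappa(\xi)=0$ and $\xi(p)=0$, and let $\theta=\kappa(\xi^2)$. Then
\begin{align}
\theta^gE_{11}&=-2g\,\theta^{g-1}\xi(1)^2,\label{id1}\\
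\theta^{g-1}\xi(1)^3&=0,\label{id2}\\
3\theta^{g-1}\xi(1)\big(\psi(1)+\psi(p)\big)&=2(g-1)\theta^{g-2}\xi(1)^3.\label{id3}
\end{align}
If $g\geq2$, then also
\begin{equation}\label{key}
3(3g-1)\,\psi(p)\,\theta^g=(g-1)\Big(5\theta^{g-2}\kappa(\xi^4)+2(g-2)\theta^{g-3}\kappa(\xi^3)^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
First let $\xi$ and $z$ be any classes with $\kappa(\xi)=\kappa(z)=0$, and put $\ell=\kappa(\xi z)$ and $\rho=\kappa(z^2)$. By Lemma~\ref{morita},
\begin{equation}\label{quadratic}
(\theta+2s\ell+s^2\rho)^{g+1}=0\qquad\text{for all }s\in\QQ.
\end{equation}
We claim that for $0\leq j\leq g$
\begin{equation}\label{ladder}
\theta^{g-j}\ell^{2j+1}=0,\qquad(2j+1)\theta^{g-j}\ell^{2j}\rho=-2(g-j)\theta^{g-j-1}\ell^{2j+2}.
\end{equation}
The first equation for $j=0$ is the coefficient of $s$ in \eqref{quadratic}. If the first equation holds for $j$, then replacing $\xi$ by $\xi+sz$ and taking the coefficient of $s$ gives the second. If $j<g$, multiplying the second by $\ell$ gives the first for $j+1$. This proves the claim.

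Now assume $\xi(p)=0$. For $z=\sum t_i(\Delta_i-\Delta_p)$ we have $\ell=\sum t_i\xi(i)$ and $\rho=\sum t_it_jE_{ij}$. With $z=\Delta_1-\Delta_p$, equations \eqref{id1} and \eqref{id2} are cases of \eqref{ladder}. The coefficient of $s^3$ in \eqref{quadratic} gives $3\theta^{g-1}\ell\rho+2(g-1)\theta^{g-2}\ell^3=0$. This is \eqref{id3}, because $\xi(1)\Delta_{1p}=0$.

For $g\geq2$, iterating \eqref{ladder} gives
\[
3\theta^g\rho^2=4g(g-1)\theta^{g-2}\ell^4,\qquad15\theta^g\rho^3=-8g(g-1)(g-2)\theta^{g-3}\ell^6.
\]
Take the coefficient of $t_1^4$ in the first equation and that of $t_1^3t_2^3$ in the second. Integrating them with Lemma~\ref{integrals} yields
\begin{align*}
3\theta^g\big(\kappa(\psi^2)+4g\psi(p)\big)&=4g(g-1)\theta^{g-2}\kappa(\xi^4),\\
3\theta^g\big(5\kappa(\psi^2)-12g(g-2)\psi(p)\big)&=-8g(g-1)(g-2)\theta^{g-3}\kappa(\xi^3)^2.
\end{align*}
Five times the first of these minus the second is $4g$ times \eqref{key}.
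\end{proof}

\subsection{Inserting $\psi$-classes}
Let $x$ be a variable and let $\cF=B[x]\otimes\Sym(B[x])$, with the symmetric algebra taken over $\QQ$. We write its elements as combinations of products
\begin{equation}\label{term}
f_0(p)\,\kappa(f_1)\cdots\kappa(f_n),\qquad f_i\in B[x].
\end{equation}
Any class on the curve, over any $T$, can be substituted for $x$. Let $\cI\subset\cF$ be the ideal of elements that vanish under all such substitutions. Let $\cF_n$ be spanned by the products with at most $n$ factors $\kappa$, and let $\fn$ be the ideal generated by $x(p)$ and the $u(p)$ with $u\in B_+$. We will use two spaces of leading terms:
\begin{align*}
\cZ_n&=\{F\in\Sym^n(B[x]):F\in\cI+\cF_{n-1}+\fn\},\\
\cZ'_n&=\{F\in\Sym^n(B[x]):\psi(p)F\in\cI+\cF_{n-1}+\psi(p)\fn\}.
\end{align*}
For $u\in B_+$, let $\partial_u$ be the derivation of $\Sym(B[x])$ with $\partial_u\kappa(f)=\frac12\kappa(\psi uf'')$. Primes on polynomials denote derivatives in $x$.

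\begin{lemma}\label{operator}
The spaces $\cZ_n$ and $\cZ'_n$ are stable under $\partial_u$.
\end{lemma}
\begin{proof}
Replace a class $x$ by $x+t\Delta_1$, take the coefficient of $t^2$, multiply by $u(1)$, and integrate over the new point $1$. We have
\[
f(x+t\Delta_1)=f+\Delta_1\big(tf'-\tfrac12t^2\psi f''\big)+O(t^3).
\]
So this procedure is given by an operator $\mathcal D_u$ on $\cF$, which sends \eqref{term} to the sum of the following terms:
\begin{itemize}
\item for each $0\leq i\leq n$, replace $f_i$ by $-\frac12\psi uf_i''$;
\item for each $0\leq i<j\leq n$, replace $f_i$ by $uf_i'f_j'$ and delete $\kappa(f_j)$.
\end{itemize}
By construction $\mathcal D_u$ preserves $\cI$. It preserves $\cF_{n-1}$ and commutes with multiplication by $\psi(p)$. It preserves $\fn$, because $f_0$ is either unchanged or replaced by a multiple of $u$. Finally $\mathcal D_uF\equiv-\partial_uF$ modulo $\cF_{n-1}$ for $F\in\Sym^n(B[x])$.
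\end{proof}

\begin{lemma}\label{leading}
Write $M_c=\kappa(x^c)$ and let $y\in B$. Then
\[
M_2^{g+1}\in\cZ_{g+1},\qquad M_2^{g-1}\kappa(x^3y)\in\cZ_g,\qquad M_2^{g-1}\kappa(\psi xy)\in\cZ_g.
\]
If $g\geq2$, then $\cZ'_g$ contains
\begin{align*}
\Phi={}&3(3g-1)M_2^g+4(g-1)(3g-1)M_1M_3M_2^{g-2}\\
&+(g-1)(g-2)M_1^2\big(5M_4M_2^{g-3}+2(g-3)M_3^2M_2^{g-4}\big).
\end{align*}
\end{lemma}
\begin{proof}
For a class $x$ on the curve put $\zeta=x-x(p)-M_1\psi(p)$ and $\xi=\zeta-M_1\Delta_p$. Then $\kappa(\xi)=0$ and $\xi(p)=0$. Since $\xi\Delta_p=0$, we have $\zeta^c=\xi^c+M_1^c\Delta_p^c$ for $c\ge1$. Therefore
\begin{equation}\label{expand}
\kappa(y\xi^c)=\kappa(y\zeta^c)-M_1^c\,(-\psi(p))^{c-1}y(p).
\end{equation}
The right-hand side expands to an element of $\cF$. It is congruent to $\kappa(yx^c)$ modulo $\fn$ if $c\geq2$ or $y\in B_+$. The first statement now follows from Lemma~\ref{morita}. The next two follow from \eqref{id2} and \eqref{id3} after multiplying by $y(1)$ and integrating.

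Put $\bar M_c=\kappa((x-x(p))^c)$. This lies in $\cF_1$ and is congruent to $M_c$ modulo $\fn$. From \eqref{expand} we obtain
\[
\theta=\bar M_2-M_1^2\psi(p),\qquad\kappa(\xi^c)\equiv\bar M_c-cM_1\bar M_{c-1}\psi(p)\pmod{\psi(p)^2}
\]
for $c=3,4$. Substitute this into the left-hand side minus the right-hand side of \eqref{key}. The terms without $\psi(p)$ lie in $\cF_{g-1}$. The coefficient of $\psi(p)$ is $\Phi$ modulo $\fn$, where we use $20+12(g-2)=4(3g-1)$. The remaining terms lie in $\psi(p)\fn$.
\end{proof}

\subsection{Reduction with one extra point}
We write $\cQ_p=\cQ_{\{p\}}$ and regard it as a $B$-module through $u\mapsto u(p)$. Let $L_n$ be the submodule generated by products of at most $n$ factors $\kappa(u)$, with $L_{-1}=0$, and let $\fm=B_+\cQ_p$. The spaces
\[
G_n=(L_n+\fm)/(L_{n-1}+\fm)
\]
form a graded ring. Let $[u]\in G_1$ be the class of $\kappa(u)$. It vanishes if $\deg u\leq1$. If we substitute any element of $B_+$ for $x$, then the elements of $\cZ_n$ become zero in $G_n$.

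A \emph{monomial of length $n$} is a product $\kappa(u_1)\cdots\kappa(u_n)$, where the $u_i$ are nonzero monomials of $B$ of degree at least $2$. Each $u_i$ is divisible by $\psi$ or by some $\omega_l$. We say that a factor \emph{belongs to $l$} if $u_i$ is divisible by $\psi$ or $\omega_l$. A monomial is \emph{reduced} if at most $g$ of its factors belong to each $l$.

A reduced monomial has length at most $bg$. If its length is $bg$, then each factor belongs to exactly one $l$, and the monomial is a product
\begin{equation}\label{top}
\Pi_1\cdots\Pi_b,
\end{equation}
where $\Pi_l$ has length $g$ and does not involve $\omega_{l'}$ for $l'\neq l$.

\begin{lemma}\label{reduced}
The reduced monomials generate the $B$-module $\cQ_p$.
\end{lemma}
\begin{proof}
By the graded Nakayama lemma it is enough to show that those of length $n$ span $G_n$. Applying $\partial_{u_1}\cdots\partial_{u_k}$ to $M_2^{g+1}$ shows that
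\begin{equation}\label{R1}
[x^2]^m[\psi u_1]\cdots[\psi u_k]=0\qquad\text{for }m+k=g+1\text{ and }x,u_j\in B_+.
\end{equation}
Suppose that $g+1$ factors of a monomial belong to $l$. Their product has the form
\[
[\omega_l^2]^{m-e}[\omega_lv_1]\cdots[\omega_lv_e]\,[\psi u_1]\cdots[\psi u_k]
\]
with monomials $v_i\in A_+$ different from $\omega_l$. Put $x=\omega_l+\sum s_iv_i$ in \eqref{R1} and take the coefficient of $s_1\cdots s_e$. The terms in which the $v_i$ lie in different factors give a positive multiple of this product. All other terms have more factors $[\omega_l^2]$. We conclude by descending induction on the total number of factors among $[\omega_1^2],\ldots,[\omega_b^2]$.
\end{proof}

Integrating over $p$ shows that $\cQ$ is spanned by products of at most $bg+1$ factors. To remove the last factor we have to deal with the monomials \eqref{top}.

\section{Reconstruction for genus $1$}\label{sec:one}
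Here we use the difference equation of \cite{Ge} and \cite[Section 6]{We} once for each $\omega_l$.

\begin{proof}[Proof of Proposition~\ref{span} for $g=1$]
We have $(\sum t_it_jE_{ij})^2=0$. The integrands in Lemma~\ref{integrals} are coefficients of this square and of the corresponding cube, so they vanish. Hence $\kappa(\psi^2)+4\psi(p)=20\kappa(\psi^2)+48\psi(p)=0$. It follows that $\psi(p)=0$, and so $\kappa(\psi u)=0$ for all $u$.

Let $\omega=\omega_l$. Equation \eqref{id1} for $\xi=\omega-\omega(p)$ becomes
\[
\kappa(\omega^2)\Delta_{1p}=\big(\omega(1)-\omega(p)\big)^2.
\]
Let $x\in A$ and $y\in\{1,a_1,\ldots,a_r\}$, and put $f(i)=\kappa(x\omega^i)\kappa(y\omega^{n-i})$ for $0\leq i\leq n$. We claim that
\begin{equation}\label{move}
f(i)\in\QQ\,\kappa(x)\kappa(y\omega^n)+\QQ\,\kappa(xy)\kappa(\omega^n).
\end{equation}
We have $f(n)=0$, so we may assume $n\geq2$. Multiplying the relation above by $(x\omega^i)(1)\,(y\omega^{n-2-i})(p)$ and integrating over both points gives
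\[
f(i+2)-2f(i+1)+f(i)=h,\qquad h=\kappa(\omega^2)\kappa(xy\omega^{n-2}).
\]
Hence every $f(i)$ is a combination of $f(0)$ and $h$. The pair $(xy,1)$ gives a sequence with the same second difference $h$, and this sequence vanishes at both $n-1$ and $n$. So $\kappa(xy)\kappa(\omega^n)=\binom n2h$, which proves \eqref{move}.

Every nonempty product of $\kappa$'s lies in $\int_p\cQ_p$. By Lemma~\ref{reduced} it is therefore enough to show that $\kappa(u)\Pi_1\cdots\Pi_b=0$ for a monomial $u\in A$ and $\Pi_l=\kappa(y_l\omega_l^{c_l})$, where $y_l\in\{1,a_1,\ldots,a_r\}$. For $l=1,\ldots,b$ in turn, apply \eqref{move} to the first factor and $\Pi_l$, so as to remove $\omega_l$ from the first factor. At the end the first factor involves only the $a_i$, so it is zero.
\end{proof}

\section{Reconstruction for genus at least $2$}\label{sec:high}
Let $g\geq2$. The main step is the following statement for a single divisor.

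\begin{proposition}\label{last}
If $b=1$, then $\psi(p)\cQ_p\subset L_{g-1}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{span} for $g\geq2$]
The factor $\Pi_1$ in \eqref{top} comes from the subalgebra of $A$ generated by $\omega_1$ and the $a_i$. So $\psi(p)\Pi_1\in L_{g-1}$ by Proposition~\ref{last}. With Lemma~\ref{reduced} this gives $\psi(p)\cQ_p\subset L_{bg-1}$. For $F\in\cQ$ we obtain
\[
(2g-2)F=\int_p\psi(p)F\in\int_pL_{bg-1}.
\]
The last space is spanned by products of at most $bg$ factors.
\end{proof}

It remains to prove Proposition~\ref{last}. Let $b=1$ and $\omega=\omega_1$. We give $\omega$ and the $a_i$ \emph{weight} $1$, and we give $\psi$ weight $2$. Let $W_c\subset G_1$ be spanned by the $[u]$ with $u$ of weight $c$. The letter $a$ will denote a linear combination of the $a_i$.

\begin{lemma}\label{weight}
A monomial of length $g$ with a factor of weight at least $4$ vanishes in $G_g$. Consequently $G_g=\sum_iW_2^iW_3^{g-i}$.
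\end{lemma}
\begin{proof}
Let $m+k=g-1$, let $x,u_j\in B_+$ and let $y\in B$. We claim that
\begin{equation}\label{R2}
[x^2]^m\,[f]\,[\psi u_1]\cdots[\psi u_k]=0\qquad\text{for }f\in\{\psi xy,\ x^3y,\ \psi^2y\}.
\end{equation}
For the first case apply $\partial_{u_1}\cdots\partial_{u_k}$ to $M_2^{g-1}\kappa(\psi xy)$. For the second apply it to $M_2^{g-1}\kappa(x^3y)$. The additional terms contain a factor $[\psi xyu_j]$ and vanish by the first case. For the third, replace $x$ by $x+s\psi$ in the first case and take the coefficient of $s$. The additional term is a multiple of $[x^2]^{m-1}[\psi xy][\psi x]\prod[\psi u_j]$, which again vanishes by the first case.

A factor of weight at least $4$ is $[\psi^2y]$ with $y\in B$, or $[\psi\omega y]$ or $[\omega^3y]$ with $y\in A_+$. Write the product of the other factors as $[\omega^2]^{m-e}\prod_{i=1}^e[\omega v_i]\prod_j[\psi u_j]$, with monomials $v_i\in A_+$ different from $\omega$. Put $x=\omega+\sum s_iv_i$ in the corresponding case of \eqref{R2} and take the coefficient of $s_1\cdots s_e$. We obtain a positive multiple of the given monomial, plus monomials that have more factors $[\omega^2]$ and still have a factor of weight at least $4$. Descending induction on the number of factors $[\omega^2]$ finishes the proof.
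\end{proof}

Given $a$, we abbreviate
\[
\lambda=[\omega^2],\qquad\delta=[\omega a],\qquad\mu=[\omega^3],\qquad\nu=[\omega^2a].
\]

\begin{lemma}\label{cubic}
For every $\chi\in\lambda+W_3$ the following equations hold in $G_g$:
\begin{align}
\chi^{g-1}\mu&=0,\label{c0}\\
2(g-1)\chi^{g-2}\delta\mu&=-3\chi^{g-1}\nu,\label{c1}\\
2(g-1)(g-2)(g-3)\chi^{g-4}\delta^2\mu^2&=9(g-1)\chi^{g-2}\nu^2.\label{c2}
\end{align}
\end{lemma}
\begin{proof}
Let $z=\omega+sa$ with $s\in\QQ$. Since $z^2U=\omega^2U$, we can write $\chi-\lambda=2[z^2v]+[\psi u]$ with $u,v\in U$. By \eqref{R2} we have $([x^2]+[\psi u])^{g-1}[x^3]=0$ for all $x\in B_+$. Take $x=z+zv$ and drop the factors of weight at least $4$, using Lemma~\ref{weight}. This gives
\[
(\chi+2s\delta)^{g-1}(\mu+3s\nu)=0.
\]
The coefficients of $s^0$ and $s^1$ are \eqref{c0} and \eqref{c1}. The coefficient of $s^2$ gives
\[
2(g-1)(g-2)\chi^{g-3}\delta^2\mu=-6(g-1)\chi^{g-2}\delta\nu.
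\]
Since $\mu,\nu\in W_3$, we may differentiate this equation with respect to $\chi$ in the direction $\mu$, and \eqref{c1} in the direction $\nu$. We find that both sides of \eqref{c2} equal $-6(g-1)(g-2)\chi^{g-3}\delta\mu\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{last}]
Apply the graded Nakayama lemma to the $B$-module $(\psi(p)\cQ_p+L_{g-1})/L_{g-1}$. It is then enough to show that
\[
N=\big(\psi(p)\cQ_p+L_{g-1}\big)\big/\big(\psi(p)\fm+L_{g-1}\big)
\]
is zero. We have $\cQ_p=L_g$ by Lemma~\ref{reduced}, so multiplication by $\psi(p)$ induces a surjection $G_g\to N$. We write $F\sim0$ if $F$ lies in its kernel. By definition, substituting an element of $B_+$ for $x$ in an element of $\cZ'_g$ gives an element of this kernel.

Let $u\in U$, and put $\sigma=[\psi u]$ and $\chi=\lambda+\sigma+2\nu$. The derivation $\partial_u$ is locally nilpotent, so $\exp(\partial_u)$ is a ring homomorphism. By Lemmas~\ref{operator} and~\ref{leading} we have $\exp(\partial_u)\Phi\in\cZ_g'$. Substitute $x=\omega+\omega a$. Up to terms of weight at least $4$, the images of $M_1,M_2,M_3,M_4$ are $\delta,\chi,\mu,0$. Hence
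\[
3(3g-1)\chi^g+4(g-1)(3g-1)\chi^{g-2}\delta\mu+2(g-1)(g-2)(g-3)\chi^{g-4}\delta^2\mu^2\sim0.
\]
Using \eqref{c1} and \eqref{c2} and dividing by $3$, we obtain
\[
(3g-1)(\lambda+\sigma)(\lambda+\sigma+2\nu)^{g-1}+3(g-1)\,\nu^2(\lambda+\sigma+2\nu)^{g-2}\sim0.
\]
Every monomial $\lambda^i\sigma^j\nu^k$ with $i+j+k=g$ occurs here with a positive coefficient. We can rescale $u$ and $a$ independently, so each of these monomials is $\sim0$. The space $W_3$ is spanned by $\mu$ and the elements $\sigma$ and $\nu$ for varying $u$ and $a$. Polarizing in $u$ and $a$, and using the polarizations of \eqref{c0} for the products that contain $\mu$, we get
\[
\lambda^iW_3^{g-i}\sim0\qquad\text{for }0\leq i\leq g.
\]

Finally, consider the automorphism of $A$ that sends $\omega$ to $\omega+a$ and fixes the $a_i$. It preserves $U$, so it acts compatibly on $G_g$ and $N$. It preserves $W_3$ and sends $\lambda$ to $\lambda+2[\omega a]$. Thus $(\lambda+2[\omega a])^iW_3^{g-i}\sim0$ for all $a$. Since $\lambda$ and the $[\omega a]$ span $W_2$, polarizing gives $W_2^iW_3^{g-i}\sim0$. By Lemma~\ref{weight} we conclude that $N=0$.
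\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Gromov-Witten invariants of products with the projective line}
In this section we show that the number $bg$ in Theorem~\ref{main} cannot be lowered, and that the number $r$ cannot be bounded in general.

\begin{theorem}\label{sharp}
Let $g,b\geq1$.
\begin{enumerate}[label=\roman*)]
\item Let $X=\PP^1\times(\PP^3)^b$. The least $n$ such that the genus~$g$ invariants can be reconstructed recursively from those with at most $n$ points and invariants of lower genus is $n=bg$.
\item For $X=\PP^1\times\mathrm{Gr}(2,4)$ there is no such $n$.
\end{enumerate}
Both statements remain true if all invariants that vanish for dimension reasons are added to the initial values.
\end{theorem}

Note that $\PP^1\times\PP^3$ satisfies the hypothesis of Theorem~\ref{gpoints}. We construct the required variations from a fixed smooth curve $C$ of genus $g$. Let $C[n]$ be the Fulton--MacPherson space \cite{FM}, with its maps $e_i:C[n]\to C$ and $c:C[n]\to\Mb_{g,n}$.

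\begin{lemma}\label{model}
Let $Y$ be a connected smooth projective variety. Let $f:H^*(X)\to H^*(C\times Y)$ be a homomorphism of graded rings such that $\int_Cf(a)=\int_\beta a$ for all $a\in H^2(X)$. Then
\[
\epsilon(\alpha;\gamma)=\int_{C[n]\times Y}c^*\alpha\cdot\prod_ie_i^*f(\gamma_i)
\]
defines a variation of type $(g,\beta)$, with value $\int_Y1$ for $n=0$. If $\dim Y$ is the virtual dimension of $\Mb_{g,0}(X,\beta)$, then $\epsilon$ kills all invariants that vanish for dimension reasons.
\end{lemma}
\begin{proof}
The image of $c$ consists of curves with rational tails, which gives \eqref{V1}. The map $c$ is transverse to $D_S$. The preimage of $D_S$ is $C[S^c\sqcup\bullet]\times\Mb_{0,S\sqcup\bullet}$, and the $e_i$ with $i\in S$ agree on it. This gives \eqref{V2}. The map $C[n+1]\to C[n]$ is the pullback of the universal curve. So the projection formula gives \eqref{V3}, and also the equation $\epsilon(\pi_*\alpha;\gamma)=\epsilon(\alpha;\gamma,1)$ by which $\kappa$-classes are removed.

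These are the rules that compute the linear part of the expansion of a decorated stratum. Since $\epsilon(\alpha;\gamma)$ depends only on the cohomology class $\alpha$, the numbers $\epsilon(\prod\psi_i^{k_i};\gamma)$ kill the symbol of every tautological relation. By \eqref{V3} they kill the other symbols. The last statement holds because $C[n]\times Y$ then has the virtual dimension of $\Mb_{g,n}(X,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
In both cases let $\beta$ be $d$ times the class of the factor $\PP^1$. Let $\omega_0\in H^2(\PP^1)$ and $o\in H^2(C)$ be the point classes.

i) We have $H^*(X)=\QQ[\omega_0,\ldots,\omega_b]/(\omega_0^2,\omega_1^4,\ldots,\omega_b^4)$. Theorem~\ref{main}, with $P$ spanned by $1$ and $\omega_0$, shows that $bg$ points suffice.

The virtual dimension of $\Mb_{g,0}(X,\beta)$ is $2d-(3b-2)(g-1)$. Choose $d\geq1$ and $k\in\{0,1\}$ so that it equals $bg+k$. Let $J$ be the Jacobian of $C$, let $Y=J^b\times\PP^k$, and let $h$ be the hyperplane class of $\PP^k$. On the $l$-th copy of $J$, let $\Theta_l$ be the theta class and let $\eta_l\in H^1(C)\otimes H^1(J)$ be the class of the normalized Poincar\'e bundle of degree zero. Then $\eta_l^2=-2o\,\Theta_l$ and $\eta_l^3=0$. Since $h^2=0$, the assignments
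\[
f(\omega_0)=d\,o,\qquad f(\omega_1)=\eta_1+h,\qquad f(\omega_l)=\eta_l\quad(l\geq2)
\]
define a homomorphism as in Lemma~\ref{model}.

Every class in the image of $f$ has K\"unneth degree at most $2$ on $J^b$. So $\epsilon$ kills all invariants with fewer than $bg$ points, whatever their descendants. On the other hand, consider the $bg$ primary insertions consisting of $\omega_1^{2+k}$, of $g-1$ copies of $\omega_1^2$, and of $g$ copies of $\omega_l^2$ for each $l\geq2$. The value of $\epsilon$ on this invariant is
\[
\binom{2+k}{2}\int_Yh^k\prod_{l=1}^b(-2\Theta_l)^g=\binom{2+k}2(-2)^{bg}(g!)^b\neq0.
\]

ii) The virtual dimension is $k=2d-2(g-1)$, which can be made arbitrarily large. Let $Y=\PP^k$, with hyperplane class $h$. The ring $H^*(X)$ is generated by $\omega_0$ and the Chern classes $c_1,c_2$ of the tautological bundle, and its relations have no linear terms. Since $o^2=0$, we can put $f(\omega_0)=d\,o$, $f(c_1)=0$ and $f(c_2)=o\,h$. Each insertion contributes at most one factor $h$, so $\epsilon$ kills all invariants with fewer than $k$ points. Its value on $\langle\tau_0(c_2)^k\rangle_{g,\beta}$ is $1$.
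\end{proof}

\end{document}
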